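# BURST: Near-Optimal Variance Reduction under Random Reshuffling

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic gradient methods are usually run in epochs, reading the $n$ examples in a fresh random order each time. Optimal variance-reduced methods instead rely on independent sampling, under which $O(n+\sqrt n\,L\Delta\epsilon^{-2})$ gradients find an $\epsilon$-stationary point of an average-smooth nonconvex finite sum. For random reshuffling, the best bound we know has $n$ in place of $\sqrt n$. We show that the correct factor is $n^{3/4}$, up to one logarithm. Our algorithm, BURST, takes damped adaptive steps in a short prefix of each epoch and uses $O(n+n^{3/4}L\Delta\epsilon^{-2})$ gradients. If every component is smooth, the factor improves to $n^{2/3}$. Conversely, every algorithm that reads the data in epochs needs $\Omega(n^{3/4}L\Delta\epsilon^{-2}/\log n)$ component visits under average smoothness. This holds with unlimited memory and with many adaptive queries per visit. Reshuffling is therefore polynomially slower than independent sampling in the worst case.

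## 1 Introduction

We study the finite-sum problem

$$\min_{x\in\mathcal X} f(x):=\frac1n\sum_{j=1}^n f_j(x),\tag{1}$$

where $\mathcal X$ is a closed convex subset of a Euclidean space and the $f_j$ may be nonconvex. Let $L$ be the smoothness constant and $\Delta$ the initial optimality gap.

Recursive gradient estimators were developed in SARAH [2], SPIDER [3] and STORM [4]. With independent sampling, SPIDER and PAGE [5] solve (1) using $O(n+\sqrt nL\Delta\epsilon^{-2})$ gradients, and matching lower bounds are known under average smoothness [3, 5, 6]. SUPER-ADAM [1] combined such estimators with arbitrary adaptive matrices.

In practice, data are usually reshuffled and read once per epoch. This often helps plain SGD [7], and several variance-reduced methods have been adapted to it [8–11]. Their nonconvex guarantees, however, are no better than that of gradient descent. As far as we know, it has remained open whether reshuffling can attain the factor $\sqrt n$, and what the best possible factor is.

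**Table 1.** Component visits needed for $\mathbb E\|\nabla f(x)\|\le\epsilon$, with $n$ visits per epoch. Condition **1** is average smoothness, **2** is smoothness of each component, and **3** is gradient variance at most $\sigma^2$.

| Algorithm | Reference | Sampling | Complexity | Conditions |
|---|---|---|---|---|
| SPIDER, PAGE | [3, 5] | independent | $O(n+\sqrt nL\Delta\epsilon^{-2})$ | 1 |
| SGD | [7] | reshuffling | $O(nL\Delta\epsilon^{-2}+\sqrt n\sigma L\Delta\epsilon^{-3})$ | 2, 3 |
| Shuffled SVRG, SARAH | [8, 10] | reshuffling | $O(nL\Delta\epsilon^{-2})$ | 2 |
| BURST | Corollary 1 | reshuffling | $O(n+n^{3/4}L\Delta\epsilon^{-2})$ | 1 |
| BURST | Corollary 1 | reshuffling | $O(n+n^{2/3}L\Delta\epsilon^{-2})$ | 2 |
| Any algorithm | Theorem 2 | epochs | $\Omega(n^{3/4}L\Delta\epsilon^{-2}/\log n)$ | 1 |

Our starting point is the idea behind [1]. A damped adaptive step obeys a descent inequality for any gradient estimate, and the error of a recursive estimate can be charged to the movement of the iterates. The descent inequality does not require unbiasedness. We can therefore charge the bias of sampling without replacement to the movement as well.

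Our **contributions** are the following.

1. We give BURST, which improves the factor $n$ to $n^{3/4}$ under average smoothness and to $n^{2/3}$ under component smoothness. It allows constraints and general adaptive matrices.
2. We prove that $n^{3/4}$ is optimal up to $\log n$ among all randomized algorithms that read the data in epochs.
3. We thereby separate reshuffling from independent sampling by a factor $n^{1/4}/\log n$, independently of the algorithm.

## 2 Preliminaries

### 2.1 Notations

We write $\|\cdot\|$ for the Hilbert norm of a vector and the operator norm of a linear or multilinear map. An overline denotes an average over the component index. The letter $C$ denotes absolute constants, which may change between lines and never depend on the dimension.

### 2.2 Shuffling Gradient Algorithms

Let $\sigma$ be the permutation of the current epoch. Shuffled SGD, SVRG and SARAH all use $x_{i+1}=x_i-\eta g_i$, with $g_i$ respectively equal to

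$$\nabla f_{\sigma(i)}(x_i),\qquad \nabla f_{\sigma(i)}(x_i)-\nabla f_{\sigma(i)}(x_0)+\nabla f(x_0),\qquad g_{i-1}+\nabla f_{\sigma(i)}(x_i)-\nabla f_{\sigma(i)}(x_{i-1}).$$

The following model contains these methods and their mini-batch versions.

**Definition 1.** An *epoch-based algorithm* visits the components in the order of one permutation per epoch. During a visit to $j$, it may query $(f_j,\nabla f_j)$ at up to $Q$ adaptively chosen points. Its randomness, memory and computation are unrestricted. The permutations may have any joint distribution that is independent of the instance.

Random reshuffling, single shuffling and cyclic order are special cases.

## 3 BURST Algorithm

**Algorithm 1 (BURST).** Input: $x_{1,0}\in\mathcal X$, number of epochs $K$, burst length $m$, step size $\gamma$, and $\mu=m^{-1/2}$.

1. Use one epoch to compute $g_{1,0}=\nabla f(x_{1,0})$.
2. For $k=1,\dots,K$, draw a fresh uniform permutation $\sigma$ and perform steps 3–5.
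3. For $i=1,\dots,m$, choose a symmetric matrix $H_{k,i}$ and set
$$\begin{aligned}\tilde x_{k,i}&=\arg\min_{x\in\mathcal X}\Big\{\langle g_{k,i-1},x\rangle+\tfrac1{2\gamma}(x-x_{k,i-1})^\top H_{k,i}(x-x_{k,i-1})\Big\},\\ x_{k,i}&=(1-\mu)x_{k,i-1}+\mu\tilde x_{k,i},\\ g_{k,i}&=g_{k,i-1}+\nabla f_{\sigma(i)}(x_{k,i})-\nabla f_{\sigma(i)}(x_{k,i-1}).\end{aligned}$$
4. For $i=m+1,\dots,n$, keep $x_{k,i}=x_{k,m}$ and evaluate $\nabla f_{\sigma(i)}(x_{k,i})$.
5. Set $x_{k+1,0}=x_{k,m}$ and $g_{k+1,0}=\frac1n\sum_{i=1}^n\nabla f_{\sigma(i)}(x_{k,i})$.

Output $x_{k,i-1}$ for a uniformly random pair $k\le K$, $1\le i\le m$.

Step 3 is the update of [1], with the momentum weight of its variance-reduced estimator set to zero. It runs only while the unread components still represent the whole sum well. Steps 4 and 5 use the rest of the epoch to refresh the estimator. Each epoch costs at most $n+m$ gradients, and no table of gradients is stored.

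## 4 Theoretical Analysis

We state the results here and prove them in the supplementary materials.

### 4.1 Assumptions

**Assumption 1.** The initial gap satisfies $f(x_{1,0})-\inf_{\mathcal X}f\le\Delta$.

**Assumption 2.** Each $H_{k,i}\succeq\rho I\succ0$ depends only on information collected before the $i$th visit of epoch $k$.

**Assumption 3 (average smoothness).** For all $x,y$, we have $\frac1n\sum_j\|\nabla f_j(x)-\nabla f_j(y)\|^2\le L^2\|x-y\|^2$.

**Assumption 4 (component smoothness).** Each $\nabla f_j$ is $L$-Lipschitz.

Assumption 4 implies Assumption 3, which implies that $f$ is $L$-smooth. We assume no bound on gradients or their variance.

### 4.2 A Convergence Measure

Following [1], we use

$$\mathcal M_{k,i}=\frac1\rho\|\nabla f(x_{k,i-1})-g_{k,i-1}\|+\frac1\gamma\|\tilde x_{k,i}-x_{k,i-1}\|.$$

It bounds the norm of the gradient mapping at $x_{k,i-1}$ [1, Section 4.2]. In the unconstrained case with $H_{k,i}=I$ and $\rho=1$, the triangle inequality gives $\|\nabla f(x_{k,i-1})\|\le\mathcal M_{k,i}$.

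### 4.3 Convergence Analysis of BURST

**Theorem 1.** Let $n\ge8$, let Assumptions 1 and 2 hold, and let $0<\gamma\le\rho/(16L)$. Take $m=\lfloor\sqrt n\rfloor$ under Assumption 3, or $m=\lfloor n^{2/3}\rfloor$ under Assumption 4. Then

$$\frac1{Km}\sum_{k=1}^K\sum_{i=1}^m\mathbb E\,\mathcal M_{k,i}^2\le\frac{10\Delta}{\rho\gamma\sqrt m\,K}.$$

**Corollary 1.** In the unconstrained case, take $H_{k,i}=I$, $\rho=1$, $\gamma=1/(16L)$ and $K=\lceil160L\Delta/(\sqrt m\epsilon^2)\rceil$. Then the output satisfies $\mathbb E\|\nabla f\|^2\le\epsilon^2$. The gradient complexity is $O(n+n^{3/4}L\Delta\epsilon^{-2})$ under Assumption 3 and $O(n+n^{2/3}L\Delta\epsilon^{-2})$ under Assumption 4.

**Remark 1.** One epoch of BURST yields the same guarantee as order $\sqrt m$ steps of gradient descent. The bounds in [8, 10] correspond to a constant number of steps per epoch.

### 4.4 Lower Bound for Epoch-Based Algorithms

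**Theorem 2.** There are absolute constants $c,n_0>0$ with the following property. Let $n\ge n_0$, $Q\ge1$ and $L,\Delta,\epsilon>0$, and suppose

$$T=\Big\lfloor\frac{cL\Delta}{n^{1/4}\epsilon^2\log n}\Big\rfloor\ge1.$$

There is a distribution over finite-dimensional unconstrained instances satisfying Assumption 3 and $f(0)-\inf f\le\Delta$, on which the output $\hat x$ of every epoch-based algorithm after $T$ epochs satisfies

$$\Pr\big(\|\nabla f(\hat x)\|\ge2\epsilon\big)\ge3/4.$$

**Remark 2.** Under Assumption 3, BURST uses the optimal number of epochs up to a factor $O(\log n)$. When $L\Delta/\epsilon^2=\sqrt n$, independent sampling needs $O(n)$ gradients, whereas every epoch-based algorithm needs $\Omega(n^{1/4}/\log n)$ epochs.

**Remark 3 (idea of the proof).** The instance has $T$ stages. In each stage, components reveal noisy copies of a descent direction. Any point far along this direction is correlated with the noise of about $\sqrt n$ or more components. Only those components reveal the next stage, but they have already been read in the current epoch.

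The correlations become large only at Euclidean distance about $n$. We place each stage in hyperbolic space, where this distance shrinks to $\log n$, and embed that space back into a Euclidean one.

## 5 Differences between Our Results and Related Work

**Algorithms.** The adaptive step, its descent inequality and the convergence measure come from [1], which assumes independent samples. Refreshing an estimator by the average gradient of an epoch appears in [9–11]. Comparing read and unread examples is a familiar device [12]. Our additions are the short burst and the bound on its bias in terms of movement.

**Lower bounds.** The shuffling lower bounds in [13, 14] concern particular methods such as SGD. Theorem 2 concerns all epoch-based algorithms. Its proof draws on these ideas:

- chains and random rotations from oracle lower bounds [15, 16];
- fingerprinting from privacy and adaptive data analysis [17, 18];
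- a hidden path in a landscape that leads back to its start [19];
- negative curvature as a source of hardness [20, 21];
- the Drury–Arveson kernel [22].

Jin et al. [23] show that samples can be reused across accurately solved subproblems. In our setting the obstacle is that a sample cannot be consulted again soon enough.

## 6 Conclusions

Under average smoothness, nonconvex finite-sum optimization with random reshuffling has complexity $\tilde\Theta(n+n^{3/4}L\Delta\epsilon^{-2})$. Under component smoothness we obtain the factor $n^{2/3}$, but we do not prove that it is optimal. The lower bound uses a very large dimension, so faster methods may exist in low dimension. The results are theoretical, and we report no experiments.

---

# Supplementary Materials

## A Proofs of Convergence Analysis

Write $e_{k,i}=g_{k,i}-\nabla f(x_{k,i})$ and $Z_k=\sum_{i=1}^m\|\tilde x_{k,i}-x_{k,i-1}\|^2$, with $Z_0=0$.

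**Lemma 1** (Lemma 3 in [1]). If $\gamma\le\rho/(2L\mu)$, then on every sample path

$$f(x_{k,i})\le f(x_{k,i-1})+\frac{\mu\gamma}{\rho}\|e_{k,i-1}\|^2-\frac{\rho\mu}{2\gamma}\|\tilde x_{k,i}-x_{k,i-1}\|^2.$$

*Proof.* Let $h=\tilde x_{k,i}-x_{k,i-1}$. Optimality gives $\langle g_{k,i-1},h\rangle\le-\rho\|h\|^2/\gamma$. Combine this with smoothness and with $|\langle e_{k,i-1},h\rangle|\le\frac\gamma\rho\|e_{k,i-1}\|^2+\frac\rho{4\gamma}\|h\|^2$. ∎

**Lemma 2.** Under the conditions of Theorem 1, for $0\le i\le m$,

$$\mathbb E\|e_{k,i}\|^2\le\frac{3L^2}{m}\,\mathbb E[Z_{k-1}+18Z_k].$$

*Proof.* For either choice of $m$, we have $m\le n/2$ and $m/n\le m^{-1/2}$. Moreover, every set $S$ of at most $m$ indices satisfies

$$\frac1n\sum_{j\in S}\|\nabla f_j(x)-\nabla f_j(y)\|\le\frac{L}{\sqrt m}\|x-y\|.\tag{2}$$

Indeed, the left side is at most $\sqrt{m/n}\,L\|x-y\|$ under Assumption 3, by Cauchy–Schwarz. It is at most $(m/n)L\|x-y\|$ under Assumption 4.

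Fix $k$ and let $d_i=\|x_{k,i}-x_{k,i-1}\|$. Then $\sum_i d_i^2=Z_k/m$, and hence $\sum_i d_i\le\sqrt{Z_k}$. Put $D_j=\nabla f_j(x_{k,i})-\nabla f_j(x_{k,i-1})$, so that $e_{k,i}-e_{k,i-1}=D_{\sigma(i)}-\bar D$.

Given the past, $\sigma(i)$ is uniform outside $S=\{\sigma(1),\dots,\sigma(i-1)\}$. The conditional mean of the increment is therefore

$$-\frac1{n-|S|}\sum_{j\in S}(D_j-\bar D).$$

By (2), its norm is at most $4Ld_i/\sqrt m$. The conditional variance is at most $2L^2d_i^2$.

Thus $e_{k,i}-e_{k,0}$ is the sum of a drift and a martingale. The drift has squared norm at most $16L^2Z_k/m$, and the martingale has second moment at most $2L^2\mathbb EZ_k/m$.

For the refreshed estimator, telescoping gives

$$e_{k+1,0}=-\sum_{l=2}^m\frac1n\sum_{i<l}\big(\nabla f_{\sigma(i)}(x_{k,l})-\nabla f_{\sigma(i)}(x_{k,l-1})\big).$$

By (2), $\|e_{k+1,0}\|^2\le L^2Z_k/m$. Also $e_{1,0}=0$. Combining the initial error, the drift and the martingale proves the lemma. ∎

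**Proof of Theorem 1.** Define the Lyapunov function

$$\mathcal V_k=\mathbb E\Big[f(x_{k,0})+\frac{3\gamma\mu L^2}{\rho}Z_{k-1}\Big].$$

Lemmas 1 and 2, with $57L^2\gamma^2\le\rho^2/4$, give

$$\mathcal V_{k+1}-\mathcal V_k\le\Big(\frac{57\gamma\mu L^2}{\rho}-\frac{\rho\mu}{2\gamma}\Big)\mathbb EZ_k\le-\frac{\rho\mu}{4\gamma}\mathbb EZ_k.$$

Hence $\gamma^{-2}\sum_k\mathbb EZ_k\le4\Delta/(\rho\gamma\mu)$. Lemma 2 then gives $\rho^{-2}\sum_{k,i}\mathbb E\|e_{k,i-1}\|^2\le\Delta/(\rho\gamma\mu)$. It follows that $\sum_{k,i}\mathbb E\mathcal M_{k,i}^2\le10\Delta/(\rho\gamma\mu)$. Divide by $Km$. Corollary 1 follows by substitution. ∎

## B Proofs of the Lower Bound

Let $N=\lfloor n/2\rfloor$ and $\lambda=N^{1/4}$. Throughout, $N$ exceeds a sufficiently large absolute constant. Fix a smooth nondecreasing function $\Gamma$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

### B.1 Hyperbolic Space inside Hilbert Space

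For $p\in\mathbb R^d$, write $p_0=\sqrt{1+\|p\|^2}$ and identify $p$ with the point $(p_0,p)$ of the hyperboloid $\mathbb H$. The hyperbolic distance satisfies

$$\cosh\operatorname{dist}(p,q)=p_0q_0-\langle p,q\rangle.$$

Lorentz maps preserve this form and act transitively on $\mathbb H$. Gradients and Hessians of functions on $\mathbb H$ are Riemannian. To compute them at $p$, move $p$ to the origin by a Lorentz map and take ordinary derivatives there.

For linear forms $\varphi(p)=a_0p_0+\langle a,p\rangle$ and $\varphi'(p)=b_0p_0+\langle b,p\rangle$, Lorentz invariance gives

$$\langle\nabla\varphi,\nabla\varphi'\rangle=\langle a,b\rangle-a_0b_0+\varphi\varphi',\qquad\nabla^2\varphi=\varphi I.\tag{3}$$

In particular, $\ell(p)=\log p_0$ satisfies $\tau:=\|\nabla\ell\|=\|p\|/p_0<1$ and $\|\nabla^2\ell\|\le1$.

Define the embedding

$$\mathcal E(p)=\frac1{p_0}\bigoplus_{k\ge0}(p/p_0)^{\otimes k},\qquad\text{so that}\qquad\langle\mathcal E(p),\mathcal E(q)\rangle=\frac1{p_0q_0-\langle p,q\rangle}.$$

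Let $\mathcal K$ be the closed span of its image, and let $z_\circ=\mathcal E(0)$. Each Lorentz map induces a unitary map of $\mathcal K$.

**Lemma 3.** There is an absolute $\delta\in(0,1/4]$ such that every $z$ in $\mathcal U=\{z:\inf_q\|z-\mathcal E(q)\|<2\delta\}$ has a unique nearest point $\mathcal E(\pi(z))$, and $\pi$ is smooth. In coordinates centered at $p=\pi(z)$, the map $J=D\mathcal E(p)$ is an isometry, and

$$J^*(z-\mathcal E(p))=0,\qquad D\pi(z)=A^{-1}J^*,\qquad\|D^2\pi(z)\|\le C,$$

for a symmetric matrix $A$ with $\frac12I\preceq A\preceq2I$.

*Proof.* By symmetry, assume $\|z-z_\circ\|<2\delta$. Any $q$ with $\|z-\mathcal E(q)\|<2\delta$ satisfies $2-2/q_0<16\delta^2$. For small $\delta$, this gives $\|q\|\le5\delta$.

The $r$th derivative of $a\mapsto a^{\otimes k}$ has norm at most $k^r\|a\|^{k-r}$. Hence the first three derivatives of $\mathcal E$ are bounded by $C$ on $\|q\|\le1/2$. Also $D\mathcal E(0)$ is an isometry.

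The Hessian of $q\mapsto\frac12\|z-\mathcal E(q)\|^2$ is therefore $I+O(\delta)$ on $\|q\|\le6\delta$. For small $\delta$, the minimizer is unique. Recenter at it and let $A$ be this Hessian. The implicit function theorem, applied to $D\mathcal E(q)^*(\mathcal E(q)-z)=0$ and differentiated twice, gives the remaining claims. ∎

For $w=(z,y)\in\mathcal K\times\mathbb R$, put $w_\circ=(z_\circ,0)$ and $\mathcal N(w)=\sqrt{1+\|w-w_\circ\|^2}$. When $z\in\mathcal U$, set $p=\pi(z)$ and

$$\nu=(z-\mathcal E(p),\,y-\ell(p)),\qquad\beta=\big(1-\|\nu\|^2/\delta^2\big)_+^3,\qquad B_R(w)=\beta\,\Gamma(1+\log R-\ell(p)).$$

Set $B_R=0$ when $z\notin\mathcal U$. By Lemma 3, $B_R$ is $C^2$ with gradient and Hessian bounded by $C$. It vanishes when $p_0\ge eR$.

The next lemma locates the nearly stationary points of a valley dug along the embedded space.

**Lemma 4.** Fix an absolute $\theta_0\in(0,1]$, and put $\kappa=\theta_0/48$ and $c=\kappa\delta/720$. Let $\theta\in[\theta_0,1]$ and $R\ge N$. Suppose $W$ is $C^1$, with $W\ge\log N$ and $\|\nabla W\|\le3$ on $\{p_0\le eR\}$. Define

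$$G(w)=\kappa\mathcal N(w)-\theta B_R(w)W(p).$$

If $\|\nabla G(w)\|<c$, then $B_R(w)\ge c$ and at least one of the following holds:

(i) $\|\nabla W(p)\|<1/4$;

(ii) $p_0>R$ and $\langle\nabla W(p),\nabla\ell(p)\rangle>\kappa/100$.

*Proof.* We show that $\|\nabla G\|\ge c$ in every other case.

*Outside the tube.* Suppose $s=\|w-w_\circ\|<\delta/2$. Then $z\in\mathcal U$ and $2(1-e^{-\ell})=\|\mathcal E(p)-z_\circ\|^2\le4s^2$. Thus $\ell\le s/2$ and $\|\nu\|\le s+\ell<\delta$.

Consequently, if $z\notin\mathcal U$ or $\|\nu\|\ge\delta$, then $s\ge\delta/2$. There $B_R$ and its gradient vanish, so $\|\nabla G\|\ge\kappa\delta/4$.

*Test directions inside the tube.* Assume $\|\nu\|<\delta$. For a unit tangent vector $h$, define its lift $\tilde h=(JAh,\langle\nabla\ell,h\rangle)$. The lift has norm at most $3$, moves $p$ with velocity $h$, and has $\partial_{\tilde h}\beta=0$.

Consider the radial direction $h=\nabla\ell/\tau$. We have $J^*z=0$ and $J^*z_\circ=\nabla(1/p_0)=-\nabla\ell/p_0$. Therefore

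$$\langle w-w_\circ,\tilde h\rangle\ge\tau\big(\tfrac12e^{-\ell}+\ell-\delta\big)\ge\tfrac14\tau(1+\ell).$$

Also $\mathcal N(w)\le3(1+\ell)$, and the radial cutoff is nonincreasing. Hence

$$\partial_{\tilde h}G\ge\kappa\tau/12-\theta B_R\langle\nabla W,h\rangle.\tag{4}$$

The normal direction $\hat\nu=\nu/\|\nu\|$ leaves $p$ fixed. If $\beta<1/2$, then $\|\nu\|\ge0.4\delta$ and $-\partial_{\hat\nu}\beta\ge\beta$. If in addition $p_0\le R$, then

$$\partial_{\hat\nu}G\ge\kappa\langle w-w_\circ,\hat\nu\rangle/\mathcal N(w)+\theta\beta\log N.\tag{5}$$

Five cases remain.

1. **$B_R<c$ and $\tau\ge\delta/10$.** The right side of (4) is at least $6c-3c=3c$.
2. **$B_R<c$ and $\tau<\delta/10$.** Here $p_0\le R$ and $\beta<1/2$. Also $\|(\mathcal E(p),\ell)-w_\circ\|\le2\tau\le\delta/5$. Thus $\langle w-w_\circ,\hat\nu\rangle\ge\delta/5$ and $\mathcal N\le2$, so (5) is at least $\kappa\delta/10$.
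3. **$B_R\ge c$, $p_0\le R$ and $\beta<1/2$.** Then (5) is at least $-\kappa+\theta_0c\log N\ge1$.
4. **$p_0\le R$, $\beta\ge1/2$, and (i) fails.** The derivative along the lift of $\nabla W/\|\nabla W\|$ is at most $3\kappa-\theta_0/8=-3\kappa$.
5. **$B_R\ge c$, $p_0>R$, and (ii) fails.** Here $\tau\ge1/2$, so (4) is at least $\kappa/24-\kappa/50\ge3c$.

Each case gives $\|\nabla G\|\ge c$. ∎

### B.2 Noisy Directions and Their Fingerprints

Take orthonormal vectors $\mathbf e_0,\dots,\mathbf e_N$, and let $a_j=\mathbf e_0+\lambda\mathbf e_j$ for $1\le j\le N$. Let $V$ be the span of the $a_j$. Let $u$ and $s_j$ be the projections of $\mathbf e_0$ and $\mathbf e_j$ onto $V$. Since $\lambda\mathbf e_0-\sum_j\mathbf e_j\perp V$,

$$a_j=u+\lambda s_j,\qquad\sum_js_j=\lambda u,\qquad\langle s_j,a_i\rangle=0\ \ (i\ne j),\qquad\sum_j\langle s_j,p\rangle^2\le\|p\|^2.\tag{6}$$

Regard $V$ as a subspace of $\mathbb R^d$. Define the following functions on $\mathbb H$:

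$$\xi_j=\langle a_j,p\rangle-p_0/2,\qquad W_j=3\log N+\operatorname{arcsinh}\xi_j,\qquad r_j=\langle s_j,p\rangle,$$

$$\chi(r)=\Gamma(\sqrt N|r|-1)\frac{r^2}{1+r^2},\qquad M=\sum_j\chi(r_j),\qquad\Omega_j=\frac{N\chi(r_j)}{\lambda^2+M}.$$

On $\{p_0\le eN\}$, we have $\log N\le W_j\le5\log N$. The function $\Omega_j$ vanishes wherever $|r_j|\le N^{-1/2}$, and $\bar\Omega=M/(\lambda^2+M)$.

Call a family $(\varphi_j)_{j\le N}$ *regular* at a point if, for every unit vector $h$,

$$\frac1N\sum_j\big(\varphi_j^2+\|\nabla\varphi_j\|^2+\|\nabla^2\varphi_jh\|^2\big)\le C\lambda^2.$$

**Lemma 5.** The family $(W_j)$ is regular on $\{p_0\le eN\}$, and $(\Omega_j)$ is regular everywhere. Moreover,

$$\|\nabla\bar W\|\le\sqrt2,\qquad\|\nabla M\|\le C(M+4),\qquad\|\nabla\bar\Omega\|\le C.$$

*Proof.* Let $\alpha_j=(1+\xi_j^2)^{-1/2}$ and $\hat\xi_j=\alpha_j\xi_j$. By (3),

$$\langle\nabla W_i,\nabla W_j\rangle=\big(\tfrac34+\lambda^2\mathbf 1_{i=j}\big)\alpha_i\alpha_j+\hat\xi_i\hat\xi_j,\qquad\nabla^2W_j=\hat\xi_j\big(I-\nabla W_j\nabla W_j^\top\big).\tag{7}$$

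This Gram matrix has norm at most $N+\lambda^2\le2N$. Thus $\frac1N\sum_j\langle\nabla W_j,h\rangle^2\le2$ for unit $h$. Also $\|\nabla W_j\|^2\le1+\lambda^2$. These bounds prove the claims about $W_j$ and $\bar W$.

Next let $\rho_j=r_j^2/(1+r_j^2)$ and $M_+=M+4$. Since $\rho_j\le\chi(r_j)+4/N$, we have $\sum_j\rho_j\le M_+$. Direct differentiation gives

$$|\chi'(r)|\le\frac{C|r|}{(1+r^2)^2},\qquad|\chi''(r)|\le\frac C{(1+r^2)^2}.$$

Put $\hat s_j=\nabla r_j/(1+r_j^2)$. By (3) and (6), $\|\hat s_j\|\le1$, and the Gram matrix of the $\hat s_j$ has norm at most $1+\sum_j\rho_j\le2M_+$. Furthermore,

$$\nabla[\chi(r_j)]=t_j\hat s_j,\qquad\nabla^2[\chi(r_j)]=t_j'\hat s_j\hat s_j^\top+t_j''I,$$

with $|t_j|\le C\sqrt{\rho_j}$, $|t_j'|\le C$ and $|t_j''|\le C\rho_j$. It follows that $\|\nabla M\|,\|\nabla^2M\|\le CM_+$, and that

$$\sum_j\big(\chi(r_j)^2+\|\nabla[\chi(r_j)]\|^2+\|\nabla^2[\chi(r_j)]h\|^2\big)\le CM_+.$$

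The gradient and Hessian of $1/(\lambda^2+M)$ are therefore bounded by $C/(\lambda^2+M)$. This bounds $\nabla\bar\Omega$. By the product rule, the average in the definition of regularity for $(\Omega_j)$ is at most

$$\frac{CNM_+}{(\lambda^2+M)^2}\le\frac{CN}{\lambda^2}=C\lambda^2.\qquad∎$$

**Lemma 6.** Let $\vartheta=10^{-6}$ and suppose $M(p)\le\vartheta\lambda^2$. Then $\|\nabla\bar W(p)\|\ge0.4$. If also $p_0>N$, then $\langle\nabla\bar W,\nabla\ell\rangle\le24\vartheta$.

*Proof.* We have $\sum_j\min(r_j^2,1)\le2M+8\le3\vartheta\lambda^2$. Call $j$ *good* if $|\lambda r_j|\le1/2$. At most $12\vartheta\lambda^4=12\vartheta N$ indices are not good. With $\xi=\langle u,p\rangle-p_0/2$, every good index satisfies $|\xi_j-\xi|\le1/2$.

By (7),

$$\|\nabla\bar W\|^2\ge\frac34\Big(\frac1N\sum_j\alpha_j\Big)^2+\Big(\frac1N\sum_j\hat\xi_j\Big)^2.$$

If $|\xi|\le1$, the first average is at least $0.99/\sqrt{3.25}$. If $|\xi|>1$, the second has absolute value at least $0.99/\sqrt5-0.01$. Either case proves the first claim.

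Now suppose $p_0>N$. At most $3\vartheta\lambda^2$ indices have $|r_j|\ge1$. By (6) and Cauchy–Schwarz,

$$\lambda\langle u,p\rangle=\sum_jr_j\le N+\sqrt{3\vartheta}\,\lambda\|p\|\le\lambda p_0/4.$$

Thus $\xi\le-1$. By (3), $\langle\nabla W_j,\nabla\ell\rangle=\alpha_j/(2p_0)+\hat\xi_j$. This is nonpositive for good $j$ and at most $2$ for every $j$. Averaging proves the second claim. ∎

### B.3 The Hard Instance

For each stage $t=1,\dots,T$, independently draw:

- a uniformly random isometry $U_t:V\to\mathbb R^d$;
- a Haar orthogonal matrix $O_t$ on $\mathbb R^d$;
- a uniform unit vector $\omega_{t+1}\in\mathbb R^d$.

A subscript $t$ on an object from Section B.2 means that $V$ is embedded by $U_t$.

The variables of stage $t$ are $w_t,w_t'\in\mathcal K\times\mathbb R$ and $b_{t+1}\in\mathbb R^d$. Let $p_t,p_t'$ be the hyperbolic points associated with $w_t,w_t'$. Define

$$v_1=1,\qquad v_{t+1}=\frac{\langle\omega_{t+1},b_{t+1}\rangle}{\sqrt{1+\|b_{t+1}\|^2}},\qquad\mathcal R(b)=\int_0^{\|b\|}\Gamma(s-1)\,ds,$$

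$$\Psi_t(p,p')=4\log N-\log\big(p_0p_0'-\langle O_tp,p'\rangle\big).$$

When $p_0\le eN$ and $p_0'\le3eN$, we have $\log N\le\Psi_t\le4\log N$. By (3), each partial gradient of $\Psi_t$ has norm $\tanh\operatorname{dist}(O_tp,p')$.

The full Hessian of $\Psi_t$ is bounded by $C$. Indeed, in centered coordinates the argument of the logarithm is a bilinear form given by a Lorentz matrix up to signs. The norm of that matrix is at most twice its top-left entry, which is the value of the form.

Fix the absolute constants

$$\kappa_1=\frac1{48},\qquad c_1=\frac{\kappa_1\delta}{720},\qquad\kappa_2=\frac{c_1}{48},\qquad c_2=\frac{\kappa_2\delta}{720},\qquad\eta_1=10^{-4}.$$

By Lemma 5, we can fix an absolute $\eta_2\in(0,1/4]$ with $2\eta_2\|\nabla\bar\Omega\|/(\eta_1c_1)\le\kappa_2/100$ everywhere. Set

$$\begin{aligned}
f_\circ&=\sum_t\big[\kappa_1\mathcal N(w_t)+\eta_1\kappa_2\mathcal N(w_t')+\mathcal R(b_{t+1})\big],\\
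\mathrm{valley}_{t,j}&=\Gamma(4v_t-1)\,B_N(w_t)\,W_{t,j}(p_t),\\
\mathrm{spring}_t&=\eta_1B_N(w_t)\,B_{3N}(w_t')\,\Psi_t(p_t,p_t'),\\
\mathrm{link}_{t,j}&=\eta_2(1+v_{t+1})\,B_{3N}(w_t')\,\Omega_{t,j}(O_t^\top p_t').
\end{aligned}$$

A term is zero whenever one of its cutoffs is zero. The components are

$$f_j=\begin{cases}f_\circ-\dfrac nN\displaystyle\sum_t(\mathrm{valley}_{t,j}+\mathrm{link}_{t,j}),&j\le N,\\[2mm] f_\circ-\dfrac n{n-N}\displaystyle\sum_t\mathrm{spring}_t,&j>N.\end{cases}$$

The springs belong to different components than the valleys and links. This prevents an algorithm from learning $a_{t,j}$ and using it to activate $\mathrm{link}_{t,j}$ during the same visit.

The starting point $x_\circ$ has $w_t=w_t'=w_\circ$ and $b_{t+1}=0$ for all $t$.

**Lemma 7.** The components are average-smooth with constant $L_0=C\lambda$, and $f(x_\circ)-\inf f\le6T\log N$.

*Proof.* Regularity is preserved by composition with $\pi$, by Lemma 3. It is also preserved by multiplication by a common function with bounded value, gradient and Hessian. Lemma 5 therefore shows that the valley and link families are regular.

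Each spring has Hessian norm at most $C\log N\le C\lambda$, and $f_\circ$ has bounded Hessian. Each block of variables occurs in a bounded number of terms of each component. Hence

$$\frac1n\sum_j\|\nabla^2f_jh\|^2\le C\lambda^2\|h\|^2.$$

Integrating along a segment gives average smoothness.

Finally, $x_\circ$ minimizes $f_\circ$, and $0\le f_\circ-f\le6T\log N$ everywhere. ∎

**Lemma 8.** There is an absolute $\epsilon_0>0$ such that, whenever $v_{T+1}<1/2$, the gradient of $f$ in some block has norm at least $\epsilon_0$.

*Proof.* Choose the first $t$ with $v_{t+1}<1/2$. Then $\Gamma(4v_t-1)=1$. We may assume $\|\nabla_{w_t}f\|<c_1$ and $\|\nabla_{w_t'}f\|<\eta_1c_2$, since otherwise we are done.

*The block $w_t$.* Apply Lemma 4 with $\theta=\theta_0=1$, $R=N$, and

$$W=\bar W_t+\eta_1B_{3N}(w_t')\Psi_t(\cdot,p_t').$$

The second term is nonnegative and has gradient norm at most $\eta_1$. If $M_t(p_t)\le\vartheta\lambda^2$, Lemma 6 would exclude both alternatives, because $0.4-\eta_1\ge1/4$ and $24\vartheta+\eta_1\le\kappa_1/100$. Hence

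$$B_N(w_t)\ge c_1,\qquad M_t(p_t)>\vartheta\lambda^2.$$

*The block $w_t'$.* Divide $f$ by $\eta_1$. Apply Lemma 4 with $\theta_0=c_1$, $\theta=B_N(w_t)$, $R=3N$, and

$$W=\Psi_t(p_t,\cdot)+\frac{\eta_2(1+v_{t+1})}{\eta_1B_N(w_t)}\,\bar\Omega_t(O_t^\top\,\cdot).$$

The second term is nonnegative and has gradient norm at most $\kappa_2/100$.

Write $p=p_t$ and $\varphi(p')=p_0p_0'-\langle O_tp,p'\rangle\ge1$. If $p_0'>3N$, then $p_0'>p_0$, and (3) gives

$$\langle\nabla\varphi,\nabla p_0'\rangle=\varphi p_0'-p_0>0.$$

Thus $\Psi_t$ decreases radially, which excludes alternative (ii). We conclude that $B_{3N}(w_t')\ge c_2$ and that (i) holds.

Consequently $\tanh\operatorname{dist}(O_tp_t,p_t')\le1/2$, so this distance is at most $1$. By Lemma 5, $\log(M_t+4)$ is $C$-Lipschitz. Therefore

$$M_t(O_t^\top p_t')+4\ge e^{-C}\vartheta\lambda^2.$$

For large $N$, this gives $\bar\Omega_t(O_t^\top p_t')\ge c_3$ for an absolute $c_3>0$.

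*The block $b=b_{t+1}$.* We now have $\nabla_bf=\nabla\mathcal R-\Lambda\nabla v_{t+1}$ with $\Lambda\ge\eta_2c_2c_3$. The valley of stage $t+1$, if present, contributes a nonnegative amount to $\Lambda$.

Let $h=\omega_{t+1}-b$, $s=\langle\omega_{t+1},b\rangle$ and $q=1+\|b\|^2$. Since $s<\sqrt q/2$,

$$\langle\nabla v_{t+1},h\rangle=\frac{q-s^2-s}{q^{3/2}}\ge\frac1{4q^{3/2}},\qquad\langle\nabla\mathcal R,h\rangle\le-\Gamma(\|b\|-1)(\|b\|-1)\le0.$$

Use $\|h\|\le1+\|b\|$. If $\|b\|\ge2$, we obtain $\|\nabla_bf\|\ge1/3$. Otherwise we obtain $\|\nabla_bf\|\ge\Lambda/135$. ∎

**Lemma 9.** If $d$ is sufficiently large in terms of $n,T,Q$, then the output of any epoch-based algorithm after $T$ epochs has $v_{T+1}<1/2$ with probability at least $3/4$.

*Proof.* Condition on the permutations and on the algorithm's random seed. There are at most $q=QnT$ queries. By convention, set $p_t=0$ or $p_t'=0$ when the corresponding block lies outside the support of its cutoff. Then $\|p_t'\|\le9N$ always.

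Consider an *ideal oracle* that, in epoch $k$, deletes all valleys with $t>k$ and all links with $t\ge k$. It leaves the springs unchanged. For $j>N$, it is the true oracle. For $j\le N$, it agrees with the true oracle near any query satisfying

$$v_t<\tfrac14\quad(t>k),\qquad|\langle O_ts_{t,j},p_t'\rangle|<N^{-1/2}\quad(t\ge k).\tag{8}$$

We bound the probability that (8) fails in the ideal run.

Through epoch $k$, that run is independent of $\omega_t$ for $t>k$. Thus $\mathbb Ev_t^2\le1/d$ at every such query. The same bound holds for $v_{T+1}$ at the output.

Now fix a query to $j\le N$ in epoch $k$, and a stage $t\ge k$. So far, the run has used $O_t$ only through the vectors $O_tp_t$ and $O_t^\top p_t'$ at queries to components with index above $N$. All those queries precede the current visit. Let $Y$ be the span of their vectors $p_t$ and $O_t^\top p_t'$, so that $\dim Y\le2q$.

Before the current visit, the run has used $U_t$ only through vectors $a_{t,i}$ with $i\ne j$. This is where we use that $j$ is visited once per epoch. Condition on those vectors and on all randomness other than $U_t$. This fixes $Y$. By (6), $s_{t,j}$ is uniform on a sphere of radius at most $1$ in their orthogonal complement. Therefore

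$$\mathbb E\|P_Ys_{t,j}\|^2\le\frac{2q}{d-N},$$

where $P_Y$ is the orthogonal projection onto $Y$.

Next, condition instead on all randomness other than $O_t$, and on the recorded matrix-vector products. This fixes $s_{t,j}$, the current query, and the restriction of $O_t$ to $Y$. The restriction $O_t:Y^\perp\to(O_tY)^\perp$ remains Haar distributed, because rotating it changes no earlier answer and hence no earlier query. Thus

$$\mathbb E\langle O_tP_{Y^\perp}s_{t,j},p_t'\rangle^2\le\frac{(9N)^2}{d-2q}.$$

Together, these bounds give

$$\mathbb E\langle O_ts_{t,j},p_t'\rangle^2\le\frac{CN^2q}{d-N-2q}.$$

There are at most $2qT+1$ conditions, including the one at the output. For large $d$, Markov's inequality and a union bound show that all of them hold with probability at least $3/4$. On this event, the true and ideal runs coincide by induction. ∎

**Proof of Theorem 2.** Fix $d$ as in Lemma 9. We first make the instance finite-dimensional.

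The points $\mathcal E(p)$ with $p_0\le9N$, together with their unit tangent vectors, form a compact subset of $\mathcal K$. Choose a finite-dimensional subspace $\mathcal K_0\ni z_\circ$ that approximates this set within $\epsilon'$. This choice is independent of the random instance.

The gradient of $f$ in any block $z$ is a linear combination of $z$, $z_\circ$, $\mathcal E(p)$ and a unit tangent vector at $p$. The last two coefficients are at most $C\log N$ in absolute value, and they vanish when $p_0>9N$. Restricting all such blocks to $\mathcal K_0$ therefore reduces each block gradient norm by at most $C\epsilon'\log N$.

Take $\epsilon'$ small enough that this loss is at most $\epsilon_0/2$. Lemmas 7 and 9 remain valid after restriction, and Lemma 8 holds with $\epsilon_0/2$.

Finally, rescale:

$$\hat f_j(x)=\frac{Ls^2}{L_0}f_j(x_\circ+x/s),\qquad s=\frac{4\epsilon L_0}{L\epsilon_0}.$$

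These components satisfy Assumption 3. Their initial gap is at most

$$\frac{96\,\epsilon^2L_0T\log N}{L\epsilon_0^2}\le\Delta,$$

provided the absolute constant $c$ in Theorem 2 is small enough. By Lemmas 8 and 9, with probability at least $3/4$ the output after $T$ epochs has gradient norm at least

$$\frac{Ls}{L_0}\cdot\frac{\epsilon_0}2=2\epsilon.\qquad∎$$
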